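\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An analogue of the Sleator--Tarjan--Thurston theorem\\
for cyclic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the flip graph on the triangulations of the cyclic polytope
$C(n,2m)$ has diameter asymptotic to $2\binom{n-m-2}{m}$, with a relative
error of order exactly $m/n$. For $m\ge2$, this diameter was known up to a
factor of two. The proof extracts from a triangulation a family of binary
search trees on nested intervals of an alphabet.
\end{abstract}

\begin{center}
{\bf Un analogue du th\'eor\`eme de Sleator--Tarjan--Thurston\\
pour les polytopes cycliques}
\end{center}

\renewcommand{\abstractname}{R\'esum\'e}
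\begin{abstract}
Le graphe des flips des triangulations du polytope cyclique $C(n,2m)$ a un
diam\`etre \'equivalent \`a $2\binom{n-m-2}{m}$, l'erreur relative \'etant
exactement d'ordre $m/n$. La preuve extrait d'une triangulation une famille
d'arbres binaires de recherche sur des intervalles embo\^\i t\'es d'un alphabet.
\end{abstract}

\par\medskip\centerline{\rule{2cm}{0.2mm}}\medskip

Much of the combinatorics of binary trees extends to the triangulations of the
cyclic polytope $C(n,d)$, the convex hull of $n$ points of the moment curve in
$\mathbb R^d$. For $d=2$, these triangulations are the binary trees with $n-2$
nodes, and their flips are the rotations. For every $d$, they carry analogues
of the Tamari order \cite{KV,ER}, and any two of them are joined by a sequence
of flips \cite{Ra}. The resemblance is closest when $d=2m$ is even. A
triangulation is then determined by its interior faces of dimension $m$, which
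play the role of the diagonals. There are always
\[
N=\binom{n-m-2}{m}
\]
of them, and a flip exchanges exactly one \cite{OT}.

Sleator, Tarjan and Thurston \cite{STT} proved that the flip graph of an
$n$-gon has diameter $2n-10$ for large $n$, and Pournin \cite{Po} extended this
to all $n\ge13$. For some pairs of trees, one therefore needs about two flips
per diagonal. Let $\Delta(n,d)$ be the diameter of the flip graph of $C(n,d)$.
Its value is known when $d$ is odd. For even $d\ge4$ the problem has remained
open, and the best bounds we know of are
\[
N\le\Delta(n,2m)\le 2N
\]
(see \cite[Section 6.1]{DRS} and the survey of Rambau and Reiner \cite{RR}).
We shall prove that
\[
2\binom{n-m-4}{m}\ \le\ \Delta(n,2m)\ \le\ 2\Bigl(1-\frac{m+1}{n}\Bigr)N
\]
(Theorem~\ref{main}). This determines the asymptotic diameter in every even
dimension, together with the order of magnitude of $2N-\Delta(n,2m)$. It gives
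the exact diameter for all large $n$ only when $m=1$.

Our main tool parallels the property on which Hivert, Novelli and Thibon
\cite{HNT} base their construction of the Loday--Ronco algebra: the sylvester
congruence is compatible with restriction to intervals. In other words, the
binary search tree of a word determines that of its restriction to any
interval of the alphabet. On a polygon, this restriction is a contraction of
sides, an operation which makes sense in all even dimensions. We use it in both
directions. Restricting a triangulation of $C(n,2m)$ to nested intervals
produces a family of trees, on which a flip acts by a single rotation.
Conversely, the restrictions of one tree can be assembled into a triangulation
of $C(n,2m)$. It then remains to find two trees which stay far apart under all
these restrictions.

We first fix the notation. Let $X$ be a cyclically ordered set with at least
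$2m+1$ elements. A \emph{side} of $X$ is a pair $\{x,x^+\}$, where $x^+$ is
the successor of $x$. Cut the cycle anywhere, place its elements in this order
on the moment curve of $\mathbb R^{2m}$, and call their convex hull $C(X,2m)$.
The Radon partition $W=W'\sqcup W''$ of a subset with $2m+2$ elements is the
alternating one, so that the triangulations do not depend on the cut. We regard
a triangulation as the set of its maximal simplices. A \emph{flip} on $W$
replaces the simplices $W\setminus\{w\}$, $w\in W'$, when they are all present,
by the simplices $W\setminus\{w\}$, $w\in W''$, or conversely. We write $\dist$
for the distance in the flip graph, and we set $\binom kj=0$ whenever $k<j$.

It is convenient to compute in the exterior algebra generated by $X$, with the
antiderivation $\partial$ such that $\partial x=1$ for $x\in X$. A
$2m$-simplex is identified with the product of its vertices in cyclic order,
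which is well defined because their number is odd. A set of simplices is
identified with its sum. Put $\omega_X=\sum_x xx^+$, and write
$\alpha^{(k)}=\alpha^k/k!$ when $\alpha$ has degree two. All our simplices are
positively oriented (Vandermonde), and by Gale's evenness condition the
oriented boundary of $C(X,2m)$ is $\omega_X^{(m)}$. Hence a set $T$ of
$2m$-simplices is a triangulation if and only if
\begin{equation}\label{bd}
\partial T=\omega_X^{(m)}.
\end{equation}
Indeed, \eqref{bd} implies that a generic point of the polytope is covered
exactly once, and that every interior facet of a simplex is also a facet of a
simplex on the other side. This is a standard characterization of
triangulations \cite[Section 4.5]{DRS}.

Let now $e=\{u,v\}$ be a side of $X$. We denote by $X/e$ the cycle obtained by
identifying $u$ and $v$ to a single point $c$. The \emph{contraction} $T/e$
consists of the images of the simplices of $T$ which do not contain $e$. The
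\emph{link} $T_e$ consists of the sets $\sigma\setminus e$, for
$e\subset\sigma\in T$. These operations are those of Rambau \cite{Ra}. Counting
the flips which disappear under a contraction is, for polygons, the basic tool
of \cite{Po}.

\begin{proposition}\label{restr}
Let $m\ge2$ and $|X|\ge2m+2$, and let $T$ be a triangulation of $C(X,2m)$. Then
$T/e$ triangulates $C(X/e,2m)$ and $T_e$ triangulates $C(X\setminus e,2m-2)$. A
flip of $T$ induces a flip of one of these two triangulations and leaves the
other unchanged. In particular,
\[
\dist(T,T')\ \ge\ \dist(T/e,T'/e)+\dist(T_e,T'_e).
\]
\end{proposition}

\begin{proof}
Write the cyclic order as $a,\dots,z,u,v$, and let $\eta$ be the sum of the
$xx^+$ along the path from $a$ to $z$. Then
$\omega_{X/e}=\eta+(z-a)c$, $\omega_{X\setminus e}=\eta+za$, and
\begin{equation}\label{om}
\omega_X^{(m)}=\eta^{(m)}+\eta^{(m-1)}(zu+uv+va)+\eta^{(m-2)}zauv .
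\end{equation}
The substitution $u=v=c$ commutes with $\partial$, and turns \eqref{bd} into
the same equation for $T/e$. Comparing the terms of \eqref{bd} which are
divisible by $uv$, we get
$\partial T_e=\eta^{(m-1)}+\eta^{(m-2)}za=\omega_{X\setminus e}^{(m-1)}$.

Consider a flip on $W$. If $e\not\subset W$, no simplex containing $e$ is
affected, and $T/e$ undergoes the flip on the image of $W$. If $e\subset W$,
then $u$ and $v$ lie in different parts of the Radon partition. The simplices
$W\setminus\{u\}$ and $W\setminus\{v\}$ are exchanged and have the same image,
so $T/e$ does not change. The other simplices involved contain $e$, and $T_e$
undergoes the flip on $W\setminus e$.
\end{proof}

The reverse operation is due to Rambau and Santos \cite{RS}. We include a proof
in our notation.

\begin{proposition}\label{expand}
Let $m\ge2$ and $|X|\ge2m+2$. Let $T$ triangulate $C(X/e,2m)$ and let $L$
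triangulate $C(X\setminus e,2m-2)$. If $\tau\cup\{c\}$ is a face of $T$ for all
$\tau\in L$, then some triangulation $\widetilde T$ of $C(X,2m)$ satisfies
$\widetilde T/e=T$ and $\widetilde T_e=L$.
\end{proposition}

\begin{proof}
Write $T=T_0+Kc$, where $T_0$ and $K$ do not involve $c$. By \eqref{bd},
\[
\partial T_0+K=\eta^{(m)},\qquad \partial K=\eta^{(m-1)}z-\eta^{(m-1)}a .
\]
The link $K$ of the last vertex $c$ triangulates the cyclic polytope of
dimension $2m-1$ on $a<\dots<z$ \cite{Ra}. The two terms of $\partial K$ are
the upper and lower parts of the boundary of this polytope, for the projection
onto $C(X\setminus e,2m-2)$. The simplices of $L$ are faces of $K$, and form
the graph of a continuous function on $C(X\setminus e,2m-2)$. Each simplex of
$K$ lies on one side of this graph, so that $K=K_1\sqcup K_2$ with
\[
\partial K_1=\eta^{(m-1)}z-L,\qquad \partial K_2=L-\eta^{(m-1)}a .
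\]
Set $\widetilde T=T_0+K_1u+K_2v+Luv$. Its monomials are distinct and cyclically
ordered, and
\[
\partial\widetilde T=\partial T_0+K+(\partial K_1)u+(\partial K_2)v
+(\partial L)uv-L(v-u).
\]
Since $\partial L=\eta^{(m-1)}+\eta^{(m-2)}za$, this is the right-hand side of
\eqref{om}. Thus $\widetilde T$ is a triangulation, with the required
contraction and link.
\end{proof}

We next choose the alphabet and its nested intervals. Call an integer $y$
\emph{left} if $\lfloor y/5\rfloor$ is even, and \emph{right} otherwise. Let
$X_n=\{0,\dots,n-1\}$, ordered cyclically by listing the left elements
increasingly, and then the right elements decreasingly. For instance,
\[
X_{13}=(0,1,2,3,4,10,11,12,9,8,7,6,5).
\]
Each $X_b$ with $b\le n$ is an interval of $X_n$. The pair $e_n=\{n-2,n-1\}$ is
a side. We have $X_n\setminus e_n=X_{n-2}$, and $X_n/e_n=X_{n-1}$ if the new
point is named $n-2$.

A sequence $(S_n)_{n\ge3}$ of triangulations of the polygons $X_n$ will be
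called \emph{compatible} if $S_n/e_n=S_{n-1}$ for $n\ge4$. In the language of
\cite{HNT}, its terms up to any given rank are the restrictions of one binary
search tree to nested intervals, the roots being forgotten.

\begin{theorem}\label{lift}
Every compatible sequence extends to a family of triangulations $S^m_n$ of
$C(X_n,2m)$, for $m\ge1$ and $n\ge2m+1$, such that $S^1_n=S_n$ and
\begin{equation}\label{rec}
S^m_n/e_n=S^m_{n-1},\qquad (S^m_n)_{e_n}=S^{m-1}_{n-2}
\qquad(m\ge2,\ n\ge2m+2).
\end{equation}
For two compatible sequences $(U_n)$, $(V_n)$ and for $m\ge2$, one has
\begin{equation}\label{sum}
\dist(U^m_n,V^m_n)\ \ge\ \sum_{b=4}^{n-2m+2}\binom{n-m-b}{m-2}\dist(U_b,V_b).
\end{equation}
\end{theorem}

\begin{proof}
We argue by induction on $m$, then on $n$, and prove at the same time that for
$n\ge2m+2$,
\begin{equation}\label{face}
\sigma\setminus\{n-1\}\text{ is a face of }S^m_{n-1}
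\text{ for all }\sigma\in S^m_n .
\end{equation}
Given that $S^m_n/e_n=S^m_{n-1}$, this is clear when $e_n\not\subset\sigma$.
For $m=1$, the triangle containing $e_n$ collapses onto an edge of $S_{n-1}$,
so \eqref{face} holds.

Let $m\ge2$. The triangulation $S^m_{2m+1}$ is a single simplex. For
$n\ge2m+2$, we apply Proposition~\ref{expand} to $T=S^m_{n-1}$,
$L=S^{m-1}_{n-2}$ and $c=n-2$. Its hypothesis is trivial if $n=2m+2$.
Otherwise, let $\tau\in L$. By \eqref{face} for $L$, the set
$\tau\setminus\{n-3\}$ lies in a simplex $\rho$ of $S^{m-1}_{n-3}$. By
\eqref{rec} for $T$, the set $\rho\cup\{n-3,n-2\}$ is a simplex of $T$, and it
contains $\tau\cup\{c\}$. We thus obtain $S^m_n$ satisfying \eqref{rec}. If
$e_n\subset\sigma\in S^m_n$, then $\sigma\setminus\{n-1\}=\tau\cup\{c\}$ for
some $\tau\in L$, which proves \eqref{face}.

Finally, put $D(m,n)=\dist(U^m_n,V^m_n)$. Proposition~\ref{restr} gives
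\[
D(m,n)\ge D(m,n-1)+D(m-1,n-2),\qquad D(m,2m+1)=0 .
\]
Summing over $n$ yields \eqref{sum} for $m=2$, and Pascal's rule gives the
other cases.
\end{proof}

An arbitrary pair of trees at maximal distance is not enough to exploit
\eqref{sum}, since their restrictions may be much closer. To obtain a suitable
pair, set, for $1\le y\le n-2$,
\[
A_y=\{y-1,\ y,\ \min(y+5,n-1)\},\qquad B_y=\{\max(y-5,0),\ y,\ y+1\},
\]
and define
\begin{align*}
U_n&=\{A_y: y\text{ left}\}\cup\{B_y: y\text{ right}\},\\
V_n&=\{B_y: y\text{ left}\}\cup\{A_y: y\text{ right}\}.
\end{align*}
For example, on the decagon $X_{10}=(0,1,2,3,4,9,8,7,6,5)$,
\begin{align*}
U_{10}&=\{056,\ 016,\ 167,\ 127,\ 278,\ 238,\ 389,\ 349\},\\
V_{10}&=\{012,\ 023,\ 034,\ 045,\ 459,\ 569,\ 679,\ 789\}.
\end{align*}
We bound their distance by means of a potential on triangles. This method goes
back to the volume argument of \cite{STT}. Its combinatorial form is found in
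Mathieu and Thurston \cite{MT} and in Doyle, Ellison and Wang \cite{DEW}, who
apply it to spiral triangulations of the sphere of the same kind as
$U_n\cup V_n$. The value $2n-10$ is not new; what we need is that it holds all
along two compatible sequences.

\begin{proposition}\label{trees}
The sequences $(U_n)$ and $(V_n)$ are compatible sequences of triangulations,
and $\dist(U_n,V_n)\ge2n-10$.
\end{proposition}

\begin{proof}
Place the left integers in order on a line, and the right integers on a
parallel line. Consider the eight triangles of $U_{10}$ as listed above,
followed by $\{4,9,10\}$ and $\{9,10,15\}$. Each of them moves one end of a
transversal segment to the next point of its line, and together they lead from
$\{0,5\}$ to $\{10,15\}$. Their translates by $10\mathbb Z$ therefore
triangulate the strip between the lines. These translates are the triangles
$\{y-1,y,y+5\}$ with $y$ left and $\{y-5,y,y+1\}$ with $y$ right. Cut the strip
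along two distant transversal segments, and contract the boundary arcs formed
by the points $\le0$ and by the points $\ge n-1$. The result is $U_n$, which is
thus a triangulation of $X_n$ with $U_n/e_n=U_{n-1}$. Translating the strip by
$5$ exchanges left and right, and gives the same conclusion for $V_n$.

For the distance we may assume $n\ge6$. Define two sequences by
\[
\begin{array}{c|cccccc}
t&1&2&3&4&5&\ge6\\ \hline
q(t)&0&0&1&2&2&0\\
r(t)&0&1&1&2&4&2
\end{array}
\]
and note that $r(t)+q(t+1)-q(t)=2$ for $t\ge2$. Put
\[
g(1,t)=-g(t,1)=r(t),\qquad g(s,t)=q(t)-q(s)\quad(s,t\ge2).
\]
Let $\varphi$ be the alternating function of three integers such that
$\varphi(x,y,z)=g(y-x,z-y)$ for $x<y<z$. For a triangulation $S$ of $X_n$, let
$\Phi(S)$ be the sum of the values of $\varphi$ on its triangles, each read in
the cyclic order of $X_n$. A flip changes $\Phi$, up to sign, by the coboundary
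of $\varphi$ on the four vertices involved. If these integers have successive
differences $s,t,u$ in their natural order, the coboundary is
\[
\delta=g(t,u)-g(s+t,u)+g(s,t+u)-g(s,t).
\]
This expression is symmetric in $s$ and $u$, so the following cases are
exhaustive:
\[
\begin{array}{ll}
s,t,u\ge2: & \delta=q(s+t)+q(t+u)-2q(t),\\[2pt]
s=1,\ t,u\ge2: & \delta=2-2r(t)+r(t+u),\\[2pt]
t=1,\ s,u\ge2: & \delta=4,\\[2pt]
s=t=1,\ u\ge2: & \delta=r(u)+r(u+1)-q(u)\in\{2,4\},\\[2pt]
s=u=1: & \delta=2r(t+1)-2r(t).
\end{array}
\]
In the first case $0\le q\le2$. In the second, $1\le r(t)\le4$ and
$2\le r(t+u)\le4$. In the last, $|r(t+1)-r(t)|\le2$. Hence $|\delta|\le4$ in
all cases.

A triple $x<y<z$ is in cyclic order exactly when $y$ is left. Consequently,
\[
\Phi(U_n)-\Phi(V_n)
=\sum_{y=1}^{n-2}\bigl(r(\min(5,n-1-y))+r(\min(5,y))\bigr)
=2\bigl(4+4(n-6)\bigr).
\]
This equals $4(2n-10)$, so at least $2n-10$ flips are needed.
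\end{proof}

Inserting these trees into \eqref{sum} gives the lower bound announced at the
beginning. The upper bound comes from the usual route through a fan
triangulation \cite{Ra,DRS}, averaged over the apex as in \cite{STT}.

\begin{theorem}\label{main}
For all $m\ge1$ and $n\ge2m+2$,
\[
2\binom{n-m-4}{m}\ \le\ \Delta(n,2m)\ \le\
2\Bigl(1-\frac{m+1}{n}\Bigr)\binom{n-m-2}{m}.
\]
\end{theorem}

\begin{proof}
For $m=1$, the lower bound is Proposition~\ref{trees}. For $m\ge2$,
Theorem~\ref{lift} and Vandermonde's convolution give
\[
\dist(U^m_n,V^m_n)\ \ge\ 2\sum_{b\ge5}(b-5)\binom{n-m-b}{m-2}
=2\binom{n-m-4}{m}.
\]

For the upper bound, fix a vertex $v$ and cut the cycle so that $v$ comes last.
All comparisons below refer to this linear order. Suppose that a triangulation
$T$ has simplices avoiding $v$. Among them, choose
$\sigma=\{s_0<\dots<s_{2m}\}$ whose key $(-s_0,s_1,-s_2,\dots,-s_{2m})$ is
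lexicographically largest. Let $i$ be odd. The points $s_i$ and $v$ lie in the
same part of the Radon partition of $\sigma\cup\{v\}$, hence on opposite sides
of the hyperplane spanned by $\sigma\setminus\{s_i\}$. This facet is thus
interior, and belongs to a second simplex
$\sigma'=(\sigma\setminus\{s_i\})\cup\{y\}$ of $T$. The positions of $y$ and
$s_i$ in $\sigma\cup\{y\}$, counted from $0$, have the same parity.

If $y>s_i$, the simplices $\sigma$ and $\sigma'$ first differ at the odd index
$i$, where $\sigma'$ is larger. If $y<s_i$, they first differ at the position
of $y$, which is even, and there $\sigma'$ is smaller. In both cases $\sigma'$
has the larger key, so that $y=v$. As this holds for all odd $i$, the flip on
$\sigma\cup\{v\}$ is available. It removes $\sigma$ and creates only simplices
containing $v$. Repeating, we reach the unique triangulation all of whose
simplices contain $v$, in as many flips as $T$ has simplices avoiding $v$.

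Every triangulation has $\binom{n-m-1}{m}$ simplices, by induction from
$|T|=|T/e|+|T_e|$, and each simplex avoids $n-2m-1$ vertices. Averaging over
$v$, we find that any two triangulations are at distance at most
\[
2\,\frac{n-2m-1}{n}\binom{n-m-1}{m}=2\,\frac{n-m-1}{n}\binom{n-m-2}{m}.
\qedhere
\]
\end{proof}

Since $\binom km-\binom{k-2}{m}\le2\binom{k-1}{m-1}=\frac{2m}{k}\binom km$ for
$k\ge m$, Theorem~\ref{main} implies
\[
\frac{m+1}{n}\ \le\ 1-\frac{\Delta(n,2m)}{2N}\ \le\ \frac{2m}{n-m-2}.
\]
For fixed $m$, we obtain
\[
\Delta(n,2m)=2N-\Theta(n^{m-1})\sim\frac{2n^m}{m!}.
\]
If $m$ is allowed to vary, $\Delta(n,2m)/N$ tends to $2$ if and only if $n/m$
tends to infinity. For $m=1$ and $n\ge13$, the two bounds have the same integer
part, and we recover the theorem of \cite{STT,Po}. In dimension four, they read
\[
n^2-13n+42\ \le\ \Delta(n,4)\ <\ n^2-12n+47 ,
\]
whereas the earlier lower bound was $(n^2-9n+20)/2$. We do not know where the
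exact value lies in this range.

Lastly, the result has an algebraic reading. Oppermann and Thomas \cite{OT}
identify the triangulations of $C(k+2m+1,2m)$ with the basic cluster tilting
objects of the higher cluster category of type $A_k^m$, flips corresponding to
mutations. Such an object has $\binom{k+m-1}{m}$ indecomposable summands. By
Theorem~\ref{main}, there are two of them which cannot be joined by fewer than
$2\binom{k+m-3}{m}$ mutations. For each fixed $m$, the diameter of the exchange
graph is therefore asymptotic to twice the number of summands, as it is for
cluster algebras of type $A$.

\end{document}
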